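# Soft Heaps with Optimal Worst-Case Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *soft heap* is a meldable priority queue that may raise the keys of up to $\varepsilon N$ of its items after $N$ insertions. In return, its operations take time independent of $N$. In the known implementations, starting with Chazelle's, this is true only in the amortized sense.

We give a deterministic soft heap with the same guarantee for every single operation. It performs insert, meld and find-min in $O(1)$ worst-case time, and it deletes the minimum, or any given item, in $O(\log(1/\varepsilon))$ worst-case time.

We also prove that meld or delete-min needs $\Omega(\log(1/\varepsilon))$ comparisons in the worst case, even if insertions may take time that is an arbitrary function of $\varepsilon$. Hence our bounds are optimal, and Chazelle's original bounds, which charge the logarithm to insertions, cannot be made worst-case.

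## 1 Introduction

This paper determines the worst-case complexity of the **soft heap** [10]. A soft heap avoids the sorting lower bound by making a controlled number of errors: for a fixed error rate, each operation takes constant amortized time. We ask whether the word "amortized" can be dropped.

### 1.1 Motivation

Soft heaps underlie the fastest deterministic comparison-based algorithms for minimum spanning trees [11, 18], as well as simple algorithms for selection [10, 14]. These algorithms need only amortized bounds. When requests are served online, the time of an individual operation matters, and existing soft heaps lose their advantage. One operation may cascade through $\Theta(\log N)$ ranks, which is no better than an exact heap. Dumitrescu [12] drew attention to this gap.

Melding is the main obstacle to closing it. Suppose that $N$ singleton heaps are melded in a balanced pattern, in constant time per meld. The last few melds combine very large heaps, and leave no time to restructure them. Nevertheless, each deletion that follows must be served in constant time.

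### 1.2 Soft Heaps

Fix an **error rate** $0<\varepsilon\le 1/2$. Every item has a **key** from a totally ordered universe. While it is in a heap, it also has a **current key**, which is at least its key and never decreases. The item is **corrupted** if the two differ. A soft heap supports the following operations:

- *make-heap* creates an empty heap, and *insert* adds an item to a heap.
- *meld* replaces two heaps by their union.
- *find-min* returns an item of smallest current key, together with that current key.
- *delete-min* removes and returns the item that find-min would return.
- *delete* removes an item, given pointers to the item and its heap.

The **history** of a heap $H$ consists of the operations on $H$ and on all heaps that were melded to form it. If this history contains $N$ insertions, then $H$ may contain at most $\varepsilon N$ corrupted items. A **basic soft heap** is a soft heap without the delete operation.

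We allow $\infty$ as a current key. This is only a convenience: replacing $\infty$ by the largest key inserted in the history of the heap preserves all the requirements, at the cost of one comparison per insert or meld.

### 1.3 Model

Keys are accessed only through comparisons. Everything else runs on a word RAM with words of $\Omega(\log N)$ bits. Besides pointers and counters, each heap uses one short array and two bit masks. The highest and lowest set bits of a word can be found in constant time [13]. Logarithms are to base 2, and all time bounds are worst-case unless stated otherwise.

### 1.4 Results

Our main result is the following (Sections 4–7).

**Theorem 1.1.** *There is a deterministic soft heap that performs make-heap, insert, meld and find-min in $O(1)$ time, and delete-min and delete in $O(\log(1/\varepsilon))$ time.*

These are the amortized bounds of Kaplan, Tarjan and Zwick [15]. The logarithm cannot be moved to the insertions (Section 8).

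**Theorem 1.2.** *Consider a deterministic comparison-based soft heap in which make-heap and insert make at most $f(\varepsilon)$ comparisons each, for an arbitrary function $f$. If meld makes at most $q_m$ comparisons and delete-min makes at most $q_d$, then $q_m+q_d\ge\log(1/\varepsilon)-8$.*

## 2 Background and Related Work

Chazelle [10] introduced soft heaps with amortized time $O(\log(1/\varepsilon))$ for insert and $O(1)$ for the other operations. He also showed that the dependence on $\varepsilon$ is optimal. Kaplan and Zwick [16] simplified the structure, Kaplan, Tarjan and Zwick [15] moved the logarithm to the deletions, and Brodal [6] gave a version based on sorted sequences. Thorup, Zamir and Zwick [19] studied integer keys. Recent work gives a weighted variant [2] and a new application [3]. All of these soft heaps have amortized bounds. To our knowledge, no soft heap with worst-case bounds independent of $N$ was known.

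The closest worst-case result is the selectable sloppy heap of Dumitrescu [12]. It inserts an item, or deletes some item from a requested one of $k$ quantile groups, in $O(\log k)$ time. It has no meld, and it does not delete a specified item within this time. Its guarantee is also different: it bounds the rank of each returned item, but not the number of items that are passed over during a long sequence of operations. For exact heaps, optimal worst-case bounds are known [5, 8, 9], and we use two such heaps as black boxes.

Several ideas below are borrowed. Moving items in groups with a common key is Chazelle's "car-pooling", and building one group from two groups of a lower level is as in [15, 16]. Spreading a long computation over later operations is standard [17]. Bender et al. [1] use one coroutine per scale, with costs that sum geometrically, to bound the backlog in a cup game.

The main new step is a way of doubling the group size in constant time, by giving up on a small part of the heap (Section 4.3). We also give a reduction from arbitrary deletions to delete-min that preserves worst-case bounds (Section 7).

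## 3 Preliminary Observations

We first collect three simple tools.

### 3.1 Exact Queues

We call an exact priority queue simply a **queue**. A structure is **immutable** if operations return new versions and leave their arguments intact.

**Lemma 3.1** (Brodal and Okasaki [9]). *There are immutable queues with find-min, insert and meld in $O(1)$ time, and delete-min in $O(\log n)$ time on $n$ elements.*

**Lemma 3.2** (Brodal [5]). *There are mutable queues with the same bounds that also delete a given element in $O(\log n)$ time.*

Until Section 7, all queues are immutable. We need one more operation on them.

**Corollary 3.3.** *The queues of Lemma 3.1 can be equipped with an $O(1)$-time operation split, which returns the four smallest elements in order and a queue of the others. The returned queue supports the operations of Lemma 3.1.*

*Proof.* Keep the four smallest elements (or all, if there are fewer) in a sorted list, and the others in a queue of Lemma 3.1. To meld, merge the two lists, meld the two queues, and move the at most four surplus elements into the queue. Insertion is a special case. Delete-min removes the head of the list and refills the list from the queue. Split returns the two parts. ∎

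We never split or meld a queue that was returned by split.

### 3.2 Batches

A **batch** is an immutable nonempty set of items, stored as a pair $(x,L)$ of an item and a list of batches. The union of $(x,L)$ and another batch is formed in $O(1)$ time by prepending that batch to $L$.

A batch can be read in $O(1)$ time per item, using a stack of nonempty lists of batches. Pop a list, let $(x,L)$ be its first entry, and output $x$. Then push $L$ and the rest of the popped list, unless they are empty.

### 3.3 Discarding Items

Every basic soft heap keeps a doubly linked list of all its items. Meld concatenates these lists, and delete-min unlinks the item it returns.

To **discard** a part of the remaining structure, we drop the pointer to it and declare the current keys of its items to be $\infty$. This takes constant time, however large the part is. If only discarded items remain, find-min and delete-min return the first item of the linked list.

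## 4 Algorithmic Techniques

The data structure has two ingredients:

1. *units*, which produce batches of small items at a low cost per item (Section 4.2);
2. *components*, which collect units and run their computations in the background (Section 4.3).

### 4.1 Parameters

Units and components belong to **stages** $i=0,1,2,\dots$. Let

$$K=\lceil 102/\varepsilon\rceil,\qquad k_i=2^iK,\qquad W_0=1,\qquad W_{i+1}=k_iW_i .$$

A unit of stage $i$ is made from about $k_{i-1}$ units of stage $i-1$, and accounts for about $W_i$ insertions. We will use that $k_i\ge4$, that $W_i\ge2^i$, and that $W_1+\dots+W_i\le2W_i$.

### 4.2 Units

A **unit** of stage $i$ is an immutable record with a finite key and a batch of exactly $2^i$ items. A **stage-$i$ queue** is a queue of fewer than $4k_i$ units of stage $i$, ordered by their keys.

- A unit of stage 0 is a single item, with the key of that item.
- A unit of stage $i\ge1$ also has a **reserve**, which is a possibly empty stage-$(i-1)$ queue. The key of the unit is at least the key of each item in its batch, and at most the key of each unit in its reserve.

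The current key of an item in the batch of a unit is the key of that unit. Hence no item in a unit, including its reserve, has a current key below the key of the unit.

For a nonempty stage-$i$ queue $R$, the procedure $\mathrm{Pop}(R)$ does the following:

1. Remove the smallest unit $U$ from $R$.
2. If $i\ge1$, apply Pop to the reserve of $U$, and then to the resulting queue. Stop early if the queue is empty.
   - If this yields two batches, insert a **successor** of $U$ into $R$. Its batch is the union of the two, its key is the key returned with the second, and its reserve is the remaining queue.
   - If it yields only one batch, discard that batch.
3. Return the batch of $U$, the key of $U$, and the new version of $R$.

**Lemma 4.1.** *Pop returns a stage-$i$ queue whose keys are all at least the returned key, and it lowers no current key. It takes $O(2^i\log K)$ time.*

*Proof.* We use induction on $i$; the case $i=0$ is clear. Suppose that the recursive calls return keys $\kappa_1$ and $\kappa_2$. By induction, $\mathrm{key}(U)\le\kappa_1\le\kappa_2$, and all keys in the remaining reserve are at least $\kappa_2$. So the successor is a valid unit, its key is at least $\mathrm{key}(U)$, and no current key decreases. No queue grows.

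The running time satisfies $T_i\le2T_{i-1}+O(\log 4k_i)$ with $T_0=O(\log K)$. Therefore

$$T_i=O\Big(2^i\sum_{h=0}^{i}\frac{h+\log K}{2^h}\Big)=O(2^i\log K).\qquad∎$$

### 4.3 Components

A **component** of stage 0 is a stage-0 queue. Its **weight** is its size.

A component of stage $i\ge1$ has an integer weight and the following parts:

- a **buffer**, which is a batch of initially $2^i$ items that is being read, together with a key that is the current key of its unread items;
- two stage-$i$ queues, the **main queue** $A$ and the **side queue** $A'$;
- if $A$ is nonempty, a **coroutine** that computes $\mathrm{Pop}(A)$ a few steps at a time.

With the convention $\min\emptyset=\infty$, we maintain

$$\mathrm{key}(\text{buffer})\ \le\ \min A\ \le\ \min A'. \tag{1}$$

A coroutine reads only immutable data, so it can be abandoned at any moment. Its work, including its discards and its changes to current keys, takes effect only when its result is installed by Renew below.

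A component of stage $i$ is **full** if its weight is at least $W_{i+1}$. There are three procedures on components.

**Link** combines two components of the same stage and adds their weights. At stage 0 it melds the two queues. At a higher stage, let $C$ be the component whose main queue has the smaller minimum, and let $D$ be the other. Meld both queues of $D$ into the side queue of $C$, discard the buffer of $D$, and abandon the coroutine of $D$. The buffer, main queue and coroutine of $C$ are untouched.

**Renew** replaces the buffer, and is called only after the coroutine, if there is one, has finished. The old buffer is handed to the caller. If $A$ is empty, then so is $A'$ by (1), and the component ceases to exist. Otherwise the batch and key returned by Pop become the new buffer. The returned queue, melded with $A'$, becomes the main queue. The side queue becomes empty, and a new coroutine is started.

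**Seal** turns a full component of stage $i$ into a component of stage $i+1$ with the same weight. If $i\ge1$, it first discards the buffer, abandons the coroutine, and melds the two queues. Call the resulting queue $R$. If $R$ has fewer than four units, they are discarded and no component is produced. Otherwise:

1. Split $R$ into its four smallest units $U_1\le U_2\le U_3\le U_4$ and the rest $R'$.
2. Discard the reserves of $U_1,\dots,U_4$, if they have any.
3. Make a buffer from the batches of $U_1$ and $U_2$, with key $\mathrm{key}(U_2)$.
4. Make a unit of stage $i+1$ from the batches of $U_3$ and $U_4$, with key $\mathrm{key}(U_4)$ and reserve $R'$.
5. Let this unit form the main queue, leave the side queue empty, and start the coroutine.

Step 2 is the central point. The four reserves may contain keys below $\mathrm{key}(U_4)$, and we have no time to look for them. Once the reserves are gone, everything outside the four batches has current key at least $\mathrm{key}(U_4)$. The price is an $O(1/k_i)$ fraction of the weight, and these fractions sum to $O(\varepsilon)$ over all stages.

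**Lemma 4.2.** *Link, Renew and Seal take $O(1)$ time, preserve (1), and lower no current key. Suppose that weights at stage $i$ always stay below $4W_{i+1}$, for every $i$. Then all queues respect their size bounds, and every unit of stage $i$ contains fewer than $4W_i$ items.*

*Proof.* Each procedure makes a constant number of melds, splits and unions. Link preserves (1) by the choice of $C$. After Renew, the buffer has the old value of $\min A$ as its key. This is at most every key in the new main queue, by Lemma 4.1 and (1). Seal produces a valid unit and satisfies (1), because $\mathrm{key}(U_2)\le\mathrm{key}(U_4)\le\min R'$. In every case, an item that is not discarded keeps its current key or joins a batch whose key is no smaller.

By induction over the operations, a stage-$i$ component of weight $w$ contains at most $w$ items, and its queues hold at most $w/W_i$ units in total. This is fewer than $4k_i$ units. A unit of stage $i\ge1$ is made from a component of weight less than $4W_i$, and its successors only lose items. ∎

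## 5 Basic Soft Heaps: Data Structure

A heap has at most one component of each stage. It remains to combine these in constant time, and to know which of them holds the smallest key.

### 5.1 Representation

A heap has a possibly empty component $E$ of stage 0, and an array of **positions** $i\ge1$. Position $i$ may hold a component of stage $i$. It may also hold a **guest**, which is a former buffer with exactly $i$ unread items. A guest keeps the key that it had as a buffer. We call buffers and guests **lists**.

A position is **occupied** if it holds a component or a guest. The **height** of the heap is its highest occupied position, or 0 if there is none.

Two bit masks record which positions hold components and guests. They fit in $O(1)$ words because $W_i\ge2^i$. The array therefore needs no initialization. In $O(1)$ time we can find the lowest, the highest or the next occupied position, or clear all positions below a given one.

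Each occupied position $i$ has a pointer $m_i$ to a list. Between operations we maintain two invariants:

- **(I1)** At most one component is full, and the heap records its stage. Every component of stage $i$ has weight less than $2W_{i+1}$.
- **(I2)** The list $m_i$ has the smallest key among the lists at positions $\ge i$. It is either at position $i$, or equal to $m_{i'}$ for the next occupied position $i'$. If position $i$ has a guest, then $m_i$ is that guest.

To **refresh** an occupied position $i$ that has no guest, we set $m_i$ to the buffer at $i$ or to $m_{i'}$, whichever has the smaller key. If $i'$ does not exist, we take the buffer.

### 5.2 Meld and Insert

Let $H$ and $H'$ be the two heaps. Assume that $H'$ has height $t$ and that $H$ has height at least $t$. The result is stored in $H$.

1. In both heaps, discard the components of stages below $t-1$ and the guests at positions up to $t$.
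2. Move the remaining components of $H'$, which have stages $t-1$ or $t$, into $H$. Link components of equal stage.
3. If some component is now full, let $j$ be the highest stage with a full component. Discard all components of stages below $j$ and all guests at positions up to $j+1$. Seal the component of stage $j$. Put the result, if any, at position $j+1$, linking it with the component already there, if any.
4. If step 3 called Seal, refresh position $j+1$. Otherwise refresh position $t$ and then position $t-1$. Positions that are unoccupied or below 1 are skipped.

Step 3 is performed only once, even if it makes the component of stage $j+1$ full.

To insert an item, we meld with a heap whose only content is that item in $E$.

### 5.3 Find-Min and Delete-Min

Let $Q=m_\ell$, where $\ell$ is the lowest occupied position. Find-min returns the minimum of $E$ or the next unread item of $Q$, whichever has the smaller current key. If neither exists, it proceeds as in Section 3.3.

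Delete-min removes the same item. If the item is in $E$ or is discarded, nothing more is needed. Otherwise let $i$ be the position of $Q$, and do the following:

1. If $Q$ is a buffer, advance the coroutine of its component, if there is one, by $c\log K$ steps. Here $c$ is a sufficiently large constant.
2. If $Q$ has more than $i-1$ unread items left, stop. This can happen only if $Q$ is a buffer.
3. Remove $Q$ from position $i$, calling Renew if $Q$ is a buffer. Refresh position $i$ if it is still occupied.
4. If $i\ge2$, make $Q$ the guest at position $i-1$ and set $m_{i-1}=Q$. If $i=1$, then $Q$ is empty and disappears.

When the key at position $i$ increases, up to $i$ pointers must eventually change. The guest spreads this work over $i$ deletions, by moving down one position at a time.

## 6 Basic Soft Heaps: Analysis

We first verify the invariants and the running times, and then count the corrupted items.

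### 6.1 Invariants and Running Time

**Lemma 6.1.** *Every operation preserves (I1) and (I2). During an operation, weights at stage $i$ stay below $4W_{i+1}$.*

*Proof.* Consider a meld. After step 2, each weight at stage $i$ is below $4W_{i+1}$, by (I1) for the two heaps. If no component is full, (I1) holds. Otherwise step 3 empties all stages up to $j$, and no higher stage was full. The new weight at stage $j+1$ is less than $W_{j+2}+4W_{j+1}\le2W_{j+2}$. So (I1) holds again.

For (I2), suppose first that Seal is not called. Then the positions below $t-1$ are empty and those above $t$ are unchanged. If Seal is called, then $j\ge t-1$, the positions up to $j$ are empty, and those above $j+1$ are unchanged. In both cases the remaining positions have no guests and are refreshed from the top down. This restores (I2).

Delete-min increases no weight, so it preserves (I1). Suppose that it reaches step 3. The list $Q=m_\ell$ is at position $i$, so (I2) gives $m_p=Q$ for every occupied position $p\le i$. By the last clause of (I2), none of these positions has a guest other than $Q$. Thus position $i$ has no guest when it is refreshed, and there is room for $Q$ at position $i-1$.

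The key of $Q$ is still the smallest key of any list, since Renew does not lower the key of a buffer. The pointers below position $i$ therefore remain correct, and they all equal the new $m_{i-1}$. Positions above $i$ are unchanged. Hence (I2) holds. ∎

**Lemma 6.2.** *Find-min and delete-min return an item of smallest current key, and no current key ever decreases. Make-heap, insert, meld and find-min take $O(1)$ time, and delete-min takes $O(\log K)$ time.*

*Proof.* We first check that Renew is called only after the coroutine has finished. A buffer of stage $i$ and its coroutine are created together, and Link keeps or drops them together. The buffer starts with $2^i$ items and is renewed when $i-1$ remain. By then the coroutine has been advanced $2^i-i+1\ge2^{i-1}$ times. By Lemma 4.1, this suffices if $c$ is large enough.

By (1), no item in a component has a smaller current key than the items in its buffer. So (I2) shows that find-min is correct. Current keys do not decrease, by Lemmas 4.1 and 4.2.

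A meld calls Link at most three times and Seal at most once. To find $j$, it examines only the stages $t-1$ and $t$ and the stage recorded under (I1). Delete-min performs either one deletion from $E$, which has fewer than $2K$ items, or $O(\log K)$ coroutine steps. All other work takes constant time. ∎

### 6.2 Counting Corrupted Items

**Lemma 6.3.** *A heap whose history contains $N$ insertions has at most $102N/K\le\varepsilon N$ corrupted items.*

*Proof.* For $i\ge1$, let $s_i$ be the number of calls to Seal on components of stage $i-1$ in the history. We call these the *seals into stage $i$*. Each insertion creates weight 1 at stage 0. Weight is never duplicated, and it changes stage only by moving up in a seal. Each seal into stage $i$ removes weight at least $W_i$ from stage $i-1$. Hence

$$s_i\le N/W_i. \tag{2}$$

We use two size bounds repeatedly. A buffer of stage $i$ holds at most $2^i\le2W_{i-1}$ items. The guests at positions up to $i$ hold at most $i(i+1)/2\le2^i\le2W_{i-1}$ items in total.

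A corrupted item has either been discarded, or lies in a list or in the batch of a unit of stage at least 1. We count these items in four groups.

*(a) Items discarded in step 3 of a meld.* Consider a seal into stage $i$. The step discards at most the following numbers of items:

- $4(W_1+\dots+W_{i-1})\le8W_{i-1}$ in components of lower stages;
- $16W_{i-1}$ in at most four units of stage $i-1$, by Lemma 4.2;
- $W_{i-1}$ in the buffer of the sealed component;
- $2W_{i-1}$ in guests;
- $2W_{i-1}$ in the buffer dropped by Link.

The total over all seals into stage $i$ is at most $29s_iW_{i-1}$.

*(b) Items discarded in steps 1 and 2 of a meld.* If $t=0$, these steps discard nothing. Let $t=i\ge1$. By (I1), the components discarded from the two heaps hold at most $4(W_1+\dots+W_{i-1})\le8W_{i-1}$ items. The guests hold at most $4W_{i-1}$, and the buffers dropped by Link hold at most $3W_{i-1}$.

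There are at most $s_i$ melds with $t=i$. To see this, call a heap *marked* if its history contains a seal into stage $i$. Every heap of height at least $i$ is marked. So each such meld reduces the number of marked heaps by one, and only a seal into stage $i$ can increase this number. The total for $t=i$ is therefore at most $15s_iW_{i-1}$.

*(c) Items discarded by Pop.* Identify each unit with its successors, and count only results that were installed by Renew. At most $s_i$ units of stage $i$ are ever created. Pop discards a batch from such a unit only when the unit gets no successor, which happens at most once. That batch has $2^{i-1}$ items, so the total is at most $s_iW_{i-1}$.

*(d) Items that have not been discarded.* The batches of the units of stage $i$ hold at most $2s_iW_{i-1}$ items. Position $i$ can be occupied only if $s_i\ge1$, and its lists then hold at most $4W_{i-1}$ items. The total is at most $6s_iW_{i-1}$.

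Adding the four groups and applying (2), the number of corrupted items is at most

$$\sum_{i\ge1}51\,s_iW_{i-1}\ \le\ 51N\sum_{i\ge1}\frac1{k_{i-1}}\ =\ \frac{102N}{K}.\qquad∎$$

Since $\log K=O(\log(1/\varepsilon))$, Lemmas 6.2 and 6.3 prove Theorem 1.1 for basic soft heaps.

## 7 Soft Heaps: Arbitrary Deletions

Amortized soft heaps delete an item lazily, by marking it and skipping it later. A single operation may then have to skip many marked items. Instead, we group the items into small blocks and keep one entry per block in a basic soft heap. When a deletion might invalidate this entry, another item takes the place of the deleted one.

### 7.1 Blocks and Tickets

Let $B=\lceil2/\varepsilon\rceil$ and $\delta=\varepsilon/(8B)$. Both $\log B$ and $\log(1/\delta)$ are $O(\log(1/\varepsilon))$.

A **block** is a queue of items as in Lemma 3.2. Its **count** is the number of insertions into it and into the blocks that were melded to form it. A heap consists of:

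- one **open** block, with count less than $B$;
- any number of **closed** blocks, with counts in $[B,2B)$;
- an **inner** basic soft heap with error rate $\delta$.

We maintain the blocks with union by count and without path compression. An item can then find its block in $O(\log B)$ time, while a meld of blocks still takes $O(1)$ time.

The queue of a closed block never gains items. The block may, however, hold one extra item outside its queue, called its **stand-in**. A stand-in has a direct pointer to that block.

Each nonempty closed block has one **ticket** in the inner heap. When a ticket is issued, its key is the smallest key in the queue of the block.

Items in the open block are uncorrupted. Now consider a closed block whose ticket has current key $\kappa$. Its stand-in has current key $\kappa$, and an item $x$ in its queue has current key $\max\{\mathrm{key}(x),\kappa\}$. The **front item** of the block is its stand-in if it has one, and the minimum of its queue otherwise. We maintain:

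- **(I3)** The key of the front item is at most $\kappa$, so its current key equals $\kappa$.

This holds when the ticket is issued, and it survives any increase of $\kappa$.

### 7.2 Operations

Insert adds the item to the open block. Meld combines the two open blocks and the two inner heaps. If the count of the open block reaches $B$, we close it, issue a ticket if it is nonempty, and open a new block.

Find-min compares the minimum of the open block with the front item of the block whose ticket is returned by the inner find-min. By (I3), the smaller of the two in current key is a correct answer. All of these operations take $O(1)$ time.

The procedure **Take** removes an item of smallest current key among the closed blocks:

1. Get a ticket and its current key $\kappa$ from the inner find-min. Remove the front item $y$ of its block.
2. If the block has no item of key at most $\kappa$ left, remove the ticket with the inner delete-min. If the block is still nonempty, issue a new ticket for it.
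3. Return $y$.

Take preserves (I3). A ticket is replaced only when all remaining keys in its block exceed $\kappa$, so no current key decreases. Afterwards, every ticket has current key at least $\kappa$.

Delete-min either deletes the minimum of the open block or calls Take, following the choice of find-min.

To delete an item $x$, we find the block $X$ that holds it.

1. If $X$ is open, or has a stand-in other than $x$, delete $x$ from the queue of $X$.
2. Otherwise call Take, and let $y$ be the result. If $y=x$, stop. If not, remove $x$ from $X$ and make $y$ the stand-in of $X$.

The first case preserves (I3) trivially. In the second case, if $y\ne x$, then $X$ still contains $x$ after Take, so it has a ticket. The current key of this ticket is at least the current key that $y$ had when it was taken. Hence (I3) holds for $X$, and the current key of $y$ does not decrease.

Each deletion makes $O(1)$ operations on blocks and on the inner heap, so it takes $O(\log(1/\varepsilon))$ time.

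### 7.3 Counting Corrupted Items

Suppose that the history of the heap contains $N$ insertions. At most $N/B$ blocks have been closed, so there are at most $N/B\le\varepsilon N/2$ stand-ins.

If a ticket is uncorrupted, then so is every item in the queue of its block. Take is called at most once per deletion, hence at most $N$ times. So at most $N/B+N\le2N$ tickets have been inserted, and at most $2\delta N$ tickets are corrupted. Their queues hold at most $2B\cdot2\delta N=\varepsilon N/2$ items.

In total, at most $\varepsilon N$ items are corrupted. This completes the proof of Theorem 1.1. ∎

## 8 Soft Heaps: Lower Bound

The proof combines the interval adversary of [4, 7] with the use of a soft heap for approximate sorting [10]. Brodal [5] proved a corresponding limitation for exact meldable heaps.

The algorithm may compare any two items at any time, even if they are in different heaps. We use only that all heaps together contain at most $\varepsilon N$ corrupted items, where $N$ is the total number of insertions.

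*Proof of Theorem 1.2.* Let $m=\lfloor1/\varepsilon\rfloor$ and $f=\lceil f(\varepsilon)\rceil$, and choose $N\ge m\,2^{8f+3}$. Create $N$ heaps and insert one item into each. This takes at most $2fN$ comparisons.

During this phase, an adversary keeps an open dyadic interval for each item, initially $(0,1)$. When two items are compared, it first makes their intervals disjoint:

- If the intervals are equal, it gives one half to each item.
- If one strictly contains the other, it replaces the larger by its half that avoids the smaller.

It then answers according to the order of the intervals. Any choice of keys inside the final intervals is consistent with all answers.

There are at most $4fN$ halvings in total. So at least $N/2$ items have had their interval halved at most $8f$ times, and these items have fewer than $2^{8f+1}$ distinct intervals. We can therefore form

$$g\ \ge\ \frac{N/2-m\,2^{8f+1}}{m}\ \ge\ \frac{N}{4m}$$

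disjoint groups of $m$ items each, such that the items of a group share an interval. Fix distinct keys for all items inside their intervals. Permuting the keys within the groups gives $(m!)^g$ inputs, none of which the algorithm has told apart so far.

Now meld each group into one heap. Then perform $m$ rounds, each consisting of one delete-min on each of these $g$ heaps. This takes at most $gm(q_m+q_d)$ comparisons, and it outputs each group as a sequence.

Suppose that an item $z$ is returned while an item $y$ of smaller key remains in the same heap. The current key of $y$ is at least that of $z$, so $y$ is corrupted. It is still corrupted at the end of the round. Hence each round contributes at most $\varepsilon N\le4g$ inversions, and the output sequences have at most $4gm$ inversions in total.

Insertion sort finishes sorting all groups with at most $gm+4gm$ further comparisons. The whole procedure distinguishes $(m!)^g$ inputs, so

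$$gm\,(q_m+q_d+5)\ \ge\ g\log m!\ \ge\ gm\,(\log m-\log e).$$

Since $m\ge1/(2\varepsilon)$, it follows that $q_m+q_d\ge\log(1/\varepsilon)-8$. ∎

## 9 Conclusions

Every soft heap operation can be performed in worst-case time independent of the number of items. Of the two known sets of amortized bounds, the one that charges $\log(1/\varepsilon)$ to deletions can be achieved in the worst case, and the one that charges it to insertions cannot.

Some features of amortized soft heaps remain to be matched. Our meld uses an array and bit masks, and we do not know whether the same bounds are possible on a pointer machine. Our structure does not list items as they become corrupted, which the algorithms of [14] require. Finally, we have not tried to keep the space linear in the number of items currently stored.
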